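\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BA}{\mathbb A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\type}{type}

\title[Monomial characters and graded flags]{Monomial characters, Kazhdan--Lusztig polynomials and graded flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
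Haiman conjectured that the monomial virtual characters of the Hecke algebra of $S_n$ are non-negative on the Kazhdan--Lusztig basis. We prove the specialization $q=1$ of this conjecture in two cases: for all permutations when the partition has at most two parts, and for all partitions when the permutation avoids $1234$. No smoothness assumption is made on the Schubert variety. Both results come from an inequality between sums of Kazhdan--Lusztig polynomials over permutations with one cycle and with two cycles. Its two sides are interpreted as ranks of cohomology groups attached to a one-parameter family of operators acting on cyclically graded flags.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The conjecture}
Let $P_{x,w}(q)$, for $x,w\in S_n$, be the Kazhdan--Lusztig polynomials \cite{KL79}. The elements $\sum_x P_{x,w}(q)T_x$ form a basis of the Hecke algebra. Haiman showed in \cite{Haiman} that every irreducible character sends them to polynomials with non-negative, symmetric and unimodal coefficients. He conjectured that the same is true for the \emph{monomial characters} $\phi^\lambda$. These are the virtual characters which correspond to the monomial symmetric functions $m_\lambda$ when the irreducible characters are matched with the Schur functions. For $q=1$ the conjecture reads
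\begin{equation}\label{eq:haiman}
\sum_{x\in S_n}P_{x,w}(1)\,\phi^\lambda(x)\geq 0\qquad(w\in S_n,\ \lambda\vdash n).
\end{equation}
In the language of Rhoades and Skandera \cite{RS}, this says that each monomial immanant is a non-negative combination of Kazhdan--Lusztig immanants. Already \eqref{eq:haiman} implies the conjectures of Stembridge \cite{Stembridge} on monomial immanants and the Stanley--Stembridge conjecture.

\subsection{Known cases and the result}
For codominant $w$, the inequality \eqref{eq:haiman} is the Stanley--Stembridge conjecture. It was proved by Hikita \cite{Hikita}, and another proof was given by Griffin, Mellit, Romero, Weigl and Wen \cite{GMRWW}. The case of any $w$ with smooth Schubert variety reduces to this one, see \cite{CHSS}, \cite{ANupdate}. Haiman expected such a reduction for all $w$, but Abreu and Nigro found in \cite{ANupdate} that there is none for $w=62754381$. A recent discussion of the conjecture, together with a proposal for other Weyl groups, is given by Trinh \cite{Trinh}.

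Much less is known for arbitrary $w$. When $\lambda$ is a rectangle, \eqref{eq:haiman} follows from Stembridge's expression of the immanant as a sum of products of minors \cite{Stembridge}. When $\lambda$ has two columns, it follows from the expansion in Temperley--Lieb immanants due to Clearman, Hyatt, Shelton and Skandera \cite{CHSS}. Partitions with two rows were treated for codominant $w$ by Abreu and Nigro \cite{ANsplit} and by Rok and Szenes \cite{RokSzenes}. Here we remove the restriction on $w$.

\begin{thm*}
The inequality \eqref{eq:haiman} holds in each of the following cases:
\begin{enumerate}
\item $w$ is arbitrary and $\lambda$ has at most two parts;
\item $\lambda$ is arbitrary and $w$ has no increasing subsequence of length $4$.
\end{enumerate}
\end{thm*}

Both statements are contained in Theorem \ref{thm:main}. The second one applies, for instance, to the permutation $62754381$ above.

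\subsection{Plan of the paper}
Section \ref{sec:prelim} fixes notations and lists the results we quote. In Section \ref{sec:graded} we restrict Kazhdan--Lusztig polynomials to graded flags; a reader familiar with \cite{BilleyBraden} needs only the statements there. The new arguments are in Sections \ref{sec:linear} and \ref{sec:counting}. In the former we construct a family of operators and show that it is versal. In the latter we use it to prove the basic inequality, Theorem \ref{thm:inequality}. Monomial characters are treated in Section \ref{sec:monomial}.

\subsection{Main ideas}
Let $n=a+b$. The character $\phi^{(a,b)}$ is positive on permutations with two cycles of lengths $a$ and $b$, negative on $n$-cycles, and zero elsewhere. So the contribution of the $n$-cycles has to be bounded from above.

Take an operator $g$ and a line $\ell$, and consider flags $F$ starting with $\ell$, weighted according to the relative position of $F$ and $g^{-1}F$. If $\ell$ is cyclic for $g$, the weighted Euler characteristic of this space sees exactly the $n$-cycles. If $\ell$ generates only a subspace of dimension $a$, it sees permutations in which the cycle through $1$ has length $a$. One would like to compare the two by specializing $\ell$. This use of the first step of the flag goes back to Abreu and Nigro \cite{ANsplit}. For $b>1$ it does not give the comparison directly: the special position has codimension $b$, and every way of breaking the remaining $b$ letters into cycles contributes.

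We therefore grade the space by $\BZ/b$ and keep only the graded flags. Although the $a$-cycle need not respect this grading, it does so modulo $\ell$, and nothing else is needed. In the graded setting the $b$-cycle cannot break, so the special position has codimension one. The inequality then becomes the surjectivity of restriction from a smooth family over a line to its general fiber. The weights survive the passage to graded flags because of Braden's theorem on hyperbolic localization \cite{Braden}.

\subsection{What remains open}
We do not prove Haiman's conjecture in full. Passing to graded flags preserves Euler characteristics but not cohomological degrees, so we obtain nothing about the individual coefficients in $q$ or about unimodality. A partition with three parts would call for two different cyclic gradings at once, and for general $w$ we do not know how to combine them.

\section{Symmetric functions and Kazhdan--Lusztig polynomials}\label{sec:prelim}
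All varieties are complex, and cohomology has rational coefficients.

\subsection{Symmetric functions}
We write $p_\lambda$, $m_\lambda$, $s_\lambda$, $e_k$ as in \cite{Macdonald}, and $(\cdot,\cdot)$ for the Hall scalar product. A symmetric function $f$ of degree $n$ gives the class function $\psi_f(x)=(f,p_{\type x})$ on $S_n$, where $\type x$ is the cycle type. Thus $\psi_{s_\lambda}$ is an irreducible character, $\psi_{m_\lambda}=\phi^\lambda$, and products correspond to induction from Young subgroups.

\begin{defn}
For $w\in S_n$ and $f$ of degree $n$ put
\[
\langle f,w\rangle=\sum_{x\in S_n}P_{x,w}(1)\,\psi_f(x).
\]
We call $f$ \emph{positive} if $\langle f,w\rangle\geq0$ for all $w\in S_n$.
\end{defn}

The power sum $p_n$ is positive, because $\psi_{p_n}\geq0$ and $P_{x,w}(1)\geq 0$. The function $e_n$ is positive too. Indeed, $\psi_{e_n}$ is the sign character, and for $w\neq1$ there is a simple reflection $s$ with $P_{sx,w}=P_{x,w}$ for all $x$, so that $\langle e_n,w\rangle=0$.

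From the theory of cells we need one fact, see \cite{KL79}, \cite{Geck}. Suppose $w$ has no increasing subsequence of length greater than $N$. Then $\sum_xP_{x,w}(1)\,x$ lies in the two-sided ideal of $\BQ[S_n]$ generated by the sums over Young subgroups with at most $N$ factors. Such a sum acts by zero on every irreducible representation whose diagram has more than $N$ rows. The corresponding Schur functions span the kernel of restriction to $N$ variables, and we obtain

\begin{prop}\label{prop:cells}
If $w$ has no increasing subsequence of length greater than $N$, then $\langle f,w\rangle$ depends only on the polynomial $f(z_1,\ldots,z_N)$.
\end{prop}

\subsection{Flags}\label{ssec:flags}
Let $V$ be a vector space of dimension $n$ and $\CB=\CB(V)$ its variety of complete flags. Two flags $F,F'$ are in \emph{position} $x\in S_n$ if for some basis $v_1,\ldots,v_n$ we have
\[
F_i=\langle v_1,\ldots,v_i\rangle,\qquad F'_i=\langle v_{x(1)},\ldots,v_{x(i)}\rangle\qquad(1\leq i\leq n).
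\]
Such pairs form a $\GL(V)$-orbit $O_x\subset\CB\times\CB$, which is simply connected. Let $\CI_w$ be the intersection complex of $\overline{O_w}$, shifted so that on $O_w$ it is the constant sheaf in degree $0$. By \cite{KL80}, its stalk at a point of $O_x$ lives in even degrees and has total dimension $P_{x,w}(1)$. We denote by $P_w(F,F')$ the resulting function on $\CB\times\CB$.

A reduced word $w=s_1\cdots s_k$ gives the Bott--Samelson variety $X_w$. Its points are the \emph{galleries} $(G_0,\ldots,G_k)$ of flags in which $G_{i-1},G_i$ are in position $1$ or $s_i$. The map to $G_0$ is an iterated $\mathbb P^1$-bundle, and the map
\[
\beta:X_w\to\CB\times\CB,\qquad G_\bullet\mapsto(G_0,G_k)
\]
is a resolution of $\overline{O_w}$. By the decomposition theorem \cite{BBD}, $\CI_w$ is a direct summand of $R\beta_*\BQ$.

The same notations will be used for a product $L=\prod_j\GL(V_j)$, with flag variety $\CB_L=\prod_j\CB(V_j)$ and Weyl group $W_L$. For $y=(y_j)\in W_L$ the function $P_y$ is the product of the functions $P_{y_j}$.

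\subsection{Torus actions}
For a constructible function $u$ on a variety $Z$ we write $\int_Zu=\sum_c c\,\chi(u^{-1}(c))$. If $u$ records the Euler characteristics of the stalks of a constructible complex, then $\int_Z u$ is the Euler characteristic of its cohomology, with or without compact supports. If $\BC^*$ acts on $Z$ and preserves $u$, then
\begin{equation}\label{eq:localization}
\int_Zu=\int_{Z^{\BC^*}}u.
\end{equation}

We use the theorem of Bia{\l}ynicki-Birula \cite{BB} in the following form, see \cite[Section 1]{HRV}.

\begin{prop}\label{prop:BB}
Let $\BC^*$ act on a smooth quasi-projective variety $Z$. Suppose the fixed locus is projective and $\lim_{s\to0}s\cdot z$ exists for each $z\in Z$. Then the components of the fixed locus are smooth. Their attracting sets are bundles of affine spaces over them, and are the successive differences of a filtration of $Z$ by closed subsets. The cohomology of $Z$ is isomorphic to the direct sum of the cohomologies of these components, shifted by even integers.
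\end{prop}

In particular, a smooth projective variety on which a torus acts with finitely many fixed points has no odd cohomology.

\section{Graded flags}\label{sec:graded}

\subsection{Restriction}
Fix a decomposition $V=\bigoplus_jV_j$ and put $L=\prod_j\GL(V_j)$. A flag is \emph{graded} if each of its subspaces is the sum of its intersections with the $V_j$. Graded flags form a closed subvariety $\CB^{\mathrm{gr}}\subset\CB$. Its connected components are distinguished by the degrees of the lines $F_i/F_{i-1}$. Intersecting with the $V_j$ identifies each component with $\CB_L$, equivariantly for $L$.

The next statement is essentially due to Billey and Braden \cite{BilleyBraden}. We include a proof of the version we need.

\begin{prop}\label{prop:restriction}
Let $w\in S_n$, and let $C\cong\CB_L\times\CB_L$ be a component of $\CB^{\mathrm{gr}}\times\CB^{\mathrm{gr}}$. Then
\[
P_w|_C=\sum_{y\in W_L}c_yP_y\qquad\text{with }c_y\in\BZ_{\geq0}.
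\]
\end{prop}

\begin{proof}
Let $\BC^*$ act on the spaces $V_j$ by distinct characters. Then $C$ is a component of the fixed locus in $\CB\times\CB$. Let $C^+$ be its attracting set and $\pi:C^+\to C$ the limit map. Put
\[
\CK=R\pi_!\bigl(\CI_w|_{C^+}\bigr).
\]
Braden's theorem \cite[Theorem 2]{Braden} says that this operation, applied to the intersection complex of a normal $\BC^*$-variety, produces a direct sum of shifted intersection complexes. We apply it to $\overline{O_w}$. The complex $\CK$ is $L$-equivariant and the $L$-orbits in $C$ are simply connected. So $\CK$ is a direct sum of complexes $\CI_y[-m]$ with $y\in W_L$.

For $z\in C$, the only fixed point in $\pi^{-1}(z)$ is $z$. By \eqref{eq:localization}, the stalk of $\CK$ at $z$ therefore has Euler characteristic $P_w(z)$. It remains to see that every shift $m$ is even. Since $H^0(C,\CI_y)\neq0$, it suffices to show that $H^*(C,\CK)=H_c^*(C^+,\CI_w)$ vanishes in odd degrees.

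This group is a direct summand of $H_c^*(\beta^{-1}(C^+))$. The variety $\beta^{-1}(C^+)$ is the union of the attracting sets of those fixed components of $X_w$ which lie over $C$. A maximal torus of $L$ acts on each of these components with finitely many fixed points, so they have no odd cohomology. By Proposition \ref{prop:BB} the same holds for the compactly supported cohomology of their attracting sets, and hence for that of the union.
\end{proof}

\subsection{Products}
The following consequence is well known.

\begin{cor}\label{cor:products}
A product of positive symmetric functions is positive.
\end{cor}

\begin{proof}
Let $S_n$ permute the standard basis of $\BC^n$. Summing over the $n!$ coordinate flags $F$, define
\[
\tau_w(\sigma)=\sum_FP_w(F,\sigma F)=\sum_{z\in S_n}P_{z^{-1}\sigma z,\,w}(1).
\]
Then $\langle f,w\rangle$ is the usual inner product of the class functions $\psi_f$ and $\tau_w$. Apply Proposition \ref{prop:restriction} to $\BC^n=\BC^{n_1}\oplus\BC^{n_2}$. An element $\sigma\in S_{n_1}\times S_{n_2}$ preserves each component of $\CB^{\mathrm{gr}}$, and we find that the restriction of $\tau_w$ to $S_{n_1}\times S_{n_2}$ is a non-negative combination of functions $\tau_{y_1}\otimes\tau_{y_2}$. Now use Frobenius reciprocity.
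\end{proof}

\section{Linear algebra of a string and a cycle}\label{sec:linear}

\subsection{Notations}
In this section and the next we fix $a,b\geq1$ and put $n=a+b$. Let $V=U\oplus U'$, where $U$ has a basis $u_0,\ldots,u_{a-1}$ and $U'$ has a basis $u'_j$ indexed by $j\in\BZ/b$. We grade $V$ by $\BZ/b$, setting $\deg u_i=i$ and $\deg u_j'=j$. Let $L$ be the group of automorphisms of degree $0$, and $L_0\subset L$ the stabilizer of the line $\ell=\langle u_0\rangle$.

For $t\in\BC$ define an operator $N_t$ of degree $1$ by
\[
N_tu_i=u_{i+1}\quad(i<a-1),\qquad N_tu_{a-1}=t\,u'_a,\qquad N_tu'_j=u'_{j+1}.
\]
Let $\CH$ be the set of surjective maps $V\to V/\ell$ of degree $1$. It is Zariski open in the vector space of all maps of degree $1$, and $L_0$ acts on it by conjugation. The image of $N_t$ is a complement to $\ell$, so $N_t$ induces an element $A_t\in\CH$.

We need two one-parameter subgroups of $L_0$:
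\[
\kappa(s)u_i=u_i,\quad\kappa(s)u'_j=s\,u'_j,\qquad\qquad\rho(s)u_i=s^iu_i,\quad\rho(s)u'_j=u'_j.
\]
They commute, and evaluation on the basis gives
\begin{equation}\label{eq:scaling}
\kappa(s)N_t\kappa(s)^{-1}=N_{st},\qquad\rho(s)^{-1}N_0\,\rho(s)=s^{-1}\kappa(s)N_0.
\end{equation}

\subsection{Versality}
Up to conjugation and scaling, the family $A_t$ accounts for all deformations:

\begin{lem}\label{lem:versal}
The morphism
\[
\Psi:L_0\times\BC^*\times\BA^1\to\CH,\qquad(g,c,t)\mapsto c\,gA_tg^{-1}
\]
is smooth.
\end{lem}

\begin{proof}
By equivariance, surjectivity of the differential at $(g,c,t)$ depends only on $t$. The set of those $t$ for which it is surjective is open, and by \eqref{eq:scaling} it is stable under multiplication by $\BC^*$. So it is enough to treat the point $(1,1,0)$. Write $N=N_0$.

The trace identifies the cotangent space of $\CH$ with the space of operators $\xi$ on $V$ of degree $-1$ such that $\xi u_0=0$. Suppose $\xi$ annihilates the image of the differential. We must show that $\xi=0$.

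Varying $g$ gives $\Tr(X(N\xi-\xi N))=0$ for all $X$ in the Lie algebra of $L_0$, in particular for all $X$ of degree $0$ with $Xu_0=0$. Hence
\begin{equation}\label{eq:commute}
\xi Nv\equiv N\xi v\pmod\ell\qquad(v\in V).
\end{equation}
Starting from $\xi u_0=0$, induction and \eqref{eq:commute} give $\xi u_i\in\langle u_0,\ldots,u_{i-1}\rangle$ for all $i$. The map $A_0$ is injective on $\langle u_0,\ldots,u_{a-2}\rangle$. Therefore, by \eqref{eq:commute} again, $\xi Nu_i=0$ implies $\xi u_i=0$. As $Nu_{a-1}=0$, descending induction shows that $\xi$ vanishes on $U$.

For reasons of degree we can write
\[
\xi u'_j=c_j\,u'_{j-1}+\sum_{\substack{0\leq i<a\\ i\equiv j-1\bmod b}}\gamma_i\,u_i.
\]
Taking $v=u_j'$ in \eqref{eq:commute} yields $c_{j+1}=c_j$ for all $j$, and $\gamma_{i+1}=\gamma_i$ for $0\leq i<a-1$. Varying the scalar $c$ gives $0=\Tr(\xi N)=b\,c_0$. Varying $t$ shows that the coefficient of $u_{a-1}$ in $\xi u'_a$ is zero, which means $\gamma_{a-1}=0$. So $\xi=0$.
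\end{proof}

\subsection{Two normal forms}
\begin{lem}\label{lem:normal}
\begin{enumerate}
\item The map $A_0$ is induced by the permutation of the basis with the two cycles $(u_0\,\cdots\,u_{a-1})$ and $(u'_0\,\cdots\,u'_{b-1})$.
\item There is a homogeneous basis $v_0,\ldots,v_{n-1}$ with $v_0=u_0$ such that $A_1$ is induced by the cycle $(v_0\,\cdots\,v_{n-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim holds because $u_0\in\ell$. For the second, put $z_k=u_k$ for $0\leq k<a$ and $z_k=u'_k$ for $a\leq k<n$. This is a basis with $\deg z_k=k$. We have $N_1z_k=z_{k+1}$ for $k<n-1$, and $N_1z_{n-1}=z_a$. Set
\[
v_k=z_k\quad(0\leq k<b),\qquad v_k=z_k-z_{k-b}\quad(b\leq k<n).
\]
Then $N_1v_{b-1}=v_b+v_0$ and $N_1v_{n-1}=z_a-z_a=0$, while $N_1v_k=v_{k+1}$ for all other $k$. Modulo $\ell$ this is the required cycle.
\end{proof}

\section{Counting graded flags}\label{sec:counting}

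\subsection{The inequality}
Let $K_n\subset S_n$ be the set of $n$-cycles. Let $K_{a,b}$ be the set of permutations with exactly two cycles, of which the one containing $1$ has length $a$. For $w\in S_n$ put
\[
M_n(w)=\sum_{x\in K_n}P_{x,w}(1),\qquad M_{a,b}(w)=\sum_{x\in K_{a,b}}P_{x,w}(1).
\]
The goal of this section is

\begin{thm}\label{thm:inequality}
For all $a,b\geq1$ and all $w\in S_{a+b}$ we have
\[
b\,M_{a,b}(w)\geq M_{a+b}(w).
\]
\end{thm}

\begin{rem}
For the longest permutation both sides equal $(n-1)!$, so the factor $b$ is optimal. For $a=2$, $b=1$ the statement is
\[
P_{213,w}(1)+P_{321,w}(1)\geq P_{231,w}(1)+P_{312,w}(1).
\]
As $321$ lies above both $3$-cycles, even this case is not a termwise consequence of monotonicity of $P_{x,w}(1)$ in $x$.
\end{rem}

\subsection{The two sides as Euler characteristics}
Let $\CB_0$ be the variety of graded flags $F$ with $F_1=\ell$. For $A\in\CH$ and $F\in\CB_0$, the subspaces $A^{-1}(F_i/\ell)$, $1\leq i\leq n$, form a graded flag in $V$, which we denote by $A^{-1}F$. If $A$ is induced by an invertible operator $\sigma$, this flag is $\sigma^{-1}F$. It does not change when $A$ is rescaled. From \eqref{eq:scaling} we get
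\begin{align}
A_{st}^{-1}(\kappa(s)F)&=\kappa(s)\,A_t^{-1}F&&\text{for all $F\in\CB_0$},\label{eq:kappa}\\
A_0^{-1}(\rho(s)F)&=\rho(s)\,A_0^{-1}F&&\text{for all $F\in\CB_0$ fixed by $\kappa$}.\label{eq:rho}
\end{align}
Note also that a graded subspace stable under both $\kappa$ and $\rho$ is spanned by some of the $u_i$ and $u_j'$. Indeed, stability under $\kappa$ splits it between $U$ and $U'$. The weights of $\rho$ on $U$ are distinct, and so are the degrees of the basis vectors of $U'$.

\begin{prop}\label{prop:two sides}
We have
\[
\int_{(t,F)\in\BA^1\times\CB_0}P_w(F,A_t^{-1}F)=b\,M_{a,b}(w),\qquad
\int_{F\in\CB_0}P_w(F,A_1^{-1}F)=M_n(w).
\]
\end{prop}

\begin{proof}
By \eqref{eq:kappa}, the first integrand is invariant under $(t,F)\mapsto(st,\kappa(s)F)$. By \eqref{eq:localization} we may restrict to $t=0$ and to flags fixed by $\kappa$. There the integrand is invariant under $\rho$, by \eqref{eq:rho}. So only the coordinate flags starting with $u_0$ remain. Such a flag is a numbering of the basis by $1,\ldots,n$ in which $u_0$ receives the number $1$. Let $\sigma$ be the permutation of Lemma \ref{lem:normal}(1). The position of $F$ and $A_0^{-1}F$ is $\sigma^{-1}$ written in this numbering, hence lies in $K_{a,b}$. Each $x\in K_{a,b}$ arises exactly $b$ times: the numbers of the $u_i$ are forced, and the number of $u'_0$, which forces the rest, can be any element of the second cycle of $x$.

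For the second integral use the basis of Lemma \ref{lem:normal}(2). The subgroup $v_k\mapsto s^kv_k$ lies in $L_0$ and conjugates $A_1$ to $sA_1$, so it preserves the integrand. Its fixed points in $\CB_0$ are the numberings of this basis in which $v_0$ receives the number $1$. Each $n$-cycle occurs exactly once as the position of $F$ and $A_1^{-1}F$.
\end{proof}

\subsection{A smooth family}
Let $Y$ be the intersection of $\CB_0$ with a component of $\CB^{\mathrm{gr}}$, and suppose it is not empty. It is a single $L_0$-orbit, and it is smooth, connected and projective. Since $\CH\times Y$ is connected, the pairs $(F,A^{-1}F)$ with $F\in Y$ and $A\in\CH$ all lie in one component of $\CB^{\mathrm{gr}}\times\CB^{\mathrm{gr}}$. We identify that component with $\CB_L\times\CB_L$ and obtain a morphism
\[
\iota:\BA^1\times Y\to\CB_L\times\CB_L,\qquad\iota(t,F)=(F,A_t^{-1}F).
\]
Fix $y\in W_L$ and a Bott--Samelson variety $X_y$, whose points are galleries $G_\bullet=(G_0,\ldots,G_k)$ in $\CB_L$. The fiber product of $\iota$ and $\beta$ is
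\[
Z=\{(t,G_\bullet)\in\BA^1\times X_y:\ G_0\in Y,\ G_k=A_t^{-1}G_0\}.
\]
It is projective over $\BA^1$. Let $Z_1$ be its fiber over $t=1$. By \eqref{eq:kappa}, the group $\BC^*$ acts on $Z$ by $s\cdot(t,G_\bullet)=(st,\kappa(s)G_\bullet)$.

\begin{lem}\label{lem:smooth}
The variety $Z$ is smooth.
\end{lem}

\begin{proof}
The variety $X'$ of galleries with $G_0\in Y$ is an iterated $\mathbb P^1$-bundle over $Y$, hence smooth. Consider
\[
\widetilde Z=\{(A,G_\bullet)\in\CH\times X':\ G_k=A^{-1}G_0\}.
\]
For $g\in L$ we have $Ag^{-1}\in\CH$ and $(Ag^{-1})^{-1}G_0=g\,(A^{-1}G_0)$. As $L$ is transitive on $\CB_L$, the map $A\mapsto A^{-1}G_0$ is a submersion for each $G_0$. Thus the equation $G_k=A^{-1}G_0$ is transversal, and $\widetilde Z$ is smooth. By Lemma \ref{lem:versal}, the base change of $\widetilde Z\to\CH$ along $\Psi$ is smooth as well. Replacing $G_\bullet$ by $g^{-1}G_\bullet$ at the point $(g,c,t)$ identifies this base change with $L_0\times\BC^*\times Z$.
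\end{proof}

\begin{lem}\label{lem:cohomology}
The variety $Z$ has no odd cohomology, and the restriction map $H^*(Z)\to H^*(Z_1)$ is surjective.
\end{lem}

\begin{proof}
The action of $\BC^*$ contracts $\BA^1$ to the origin, and $Z$ is projective over $\BA^1$. So Proposition \ref{prop:BB} applies. The fixed locus $Z^\kappa$ is smooth and projective, and it consists of the points with $t=0$ and all $G_i$ fixed by $\kappa$. By \eqref{eq:rho}, the subgroup $\rho$ acts on $Z^\kappa$. At a fixed point of this second action all $G_i$ are coordinate flags, so there are finitely many such points. Hence $Z^\kappa$ has no odd cohomology, and neither has $Z$.

The open subset $Z^\circ=\{t\neq0\}$ of $Z$ is isomorphic to $\BC^*\times Z_1$ by means of the action. In particular, $Z_1$ is smooth and projective. A class $\alpha\in H^m(Z_1)$ has weight $m$, so its pullback to $Z^\circ$ lies in $W_mH^m(Z^\circ)$. By Deligne \cite[Corollaire 3.2.17]{Deligne}, every such class comes from any given smooth compactification of $Z^\circ$. Choosing one that contains $Z$, we extend $\alpha$ to $Z$. Components of $Z$ that do not meet $Z^\circ$ play no role here.
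\end{proof}

Now we can finish.

\begin{proof}[Proof of Theorem \ref{thm:inequality}]
Let $\beta':Z\to\BA^1\times Y$ be the projection. By proper base change, $\iota^*\CI_y$ is a direct summand of $R\beta'_*\BQ$. Therefore the restriction map
\[
H^*(\BA^1\times Y,\ \iota^*\CI_y)\to H^*(\{1\}\times Y,\ \iota^*\CI_y)
\]
is a direct summand of $H^*(Z)\to H^*(Z_1)$. By Lemma \ref{lem:cohomology} it is a surjection of spaces concentrated in even degrees. Taking Euler characteristics gives
\begin{equation}\label{eq:local}
\int_{\BA^1\times Y}P_y\circ\iota\ \geq\ \int_{\{1\}\times Y}P_y\circ\iota\qquad(y\in W_L).
\end{equation}
By Proposition \ref{prop:restriction}, the function $P_w(F,A_t^{-1}F)$ on $\BA^1\times Y$ is a non-negative combination of the functions $P_y\circ\iota$. So it also satisfies \eqref{eq:local}. Sum over the components $Y$ of $\CB_0$ and apply Proposition \ref{prop:two sides}.
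\end{proof}

\section{From cycles to monomial characters}\label{sec:monomial}

\subsection{Two rows}
\begin{prop}\label{prop:two rows}
If $\lambda$ has at most two parts, then $m_\lambda$ is positive. For $\lambda=(a,b)$ and $w\in S_n$, where $n=a+b$, we have
\[
(1+\delta_{a,b})\,\langle m_{(a,b)},w\rangle=a\bigl(b\,M_{a,b}(w)-M_n(w)\bigr)+b\bigl(a\,M_{b,a}(w)-M_n(w)\bigr).
\]
\end{prop}

\begin{proof}
We already know that $m_{(n)}=p_n$ is positive. For two parts we have
\[
(1+\delta_{a,b})\,m_{(a,b)}=p_ap_b-p_n.
\]
The function $\psi_{p_n}$ is $n$ times the indicator of $K_n$. The function $\psi_{p_ap_b}$ is $ab$ times the sum of the indicators of $K_{a,b}$ and $K_{b,a}$. This is also true for $a=b$, when the two sets coincide and the centralizer has order $2a^2$. The formula follows, and both of its terms are non-negative by Theorem \ref{thm:inequality}.
\end{proof}

\subsection{Pattern avoiding permutations}
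\begin{thm}\label{thm:main}
Let $N\geq2$, and suppose $w\in S_n$ has no increasing subsequence of length greater than $N$. Let $\lambda$ be a partition of $n$. If $\lambda$ has more than $N$ parts, or if the numbers $\lambda_i$ with $3\leq i\leq N$ are all equal (possibly to zero), then
\[
\sum_{x\in S_n}P_{x,w}(1)\,\phi^\lambda(x)\geq0.
\]
In particular, this holds for all $w$ when $\lambda$ has at most two parts, and for all $\lambda$ when $w$ avoids $1234$.
\end{thm}

\begin{proof}
If $\lambda$ has more than $N$ parts, then $m_\lambda$ vanishes in $N$ variables, and the sum is zero by Proposition \ref{prop:cells}. Otherwise put $c=\lambda_N$ and $\mu=(\lambda_1-c,\lambda_2-c)$. Then
\[
m_\lambda(z_1,\ldots,z_N)=(z_1\cdots z_N)^c\,m_\mu(z_1,\ldots,z_N),
\]
so Proposition \ref{prop:cells} gives $\langle m_\lambda,w\rangle=\langle e_N^c\,m_\mu,w\rangle$. The function $e_N^c\,m_\mu$ is positive by Proposition \ref{prop:two rows} and Corollary \ref{cor:products}. The two special cases are obtained by taking $N>n$ and $N=3$, respectively.
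\end{proof}

\end{document}
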